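\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb,bm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{topsep=2pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Cols}{\mathscr{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}

\title{Transversals via switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a collection of graphs $G_c$ with a common vertex set, a copy of a graph $H$
is \emph{transversal} if its edges can be drawn from distinct members of the
collection. The transversal blow-up lemma of Cheng and Staden finds such a copy of
any spanning separable bounded degree graph $H$ in a superregular collection.
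We give a short, self-contained proof of this lemma. It uses neither the classical
blow-up lemma nor a regularity lemma, and consists of one random greedy embedding
supported by one absorbing gadget. Separability is not needed, which answers a
question of Cheng and Staden.
\end{abstract}

\section{Introduction}

\subsection{Transversal embedding}

Let $\bm{G}=(G_c:c\in\Cols)$ be a collection of graphs on a vertex set $V$, indexed
by a set $\Cols$ of \emph{colours}. A \emph{transversal embedding} of a graph $H$
assigns distinct vertices of $V$ to the vertices of $H$, and distinct colours to
its edges, so that an edge with colour $c$ is mapped to an edge of $G_c$. We are
concerned with the tight case $v(H)=|V|$ and $e(H)=|\Cols|$, in which no vertex and
no colour is left over.

Several classical theorems on spanning subgraphs are known to have transversal
versions. Joos and Kim~\cite{JK} obtained one for Dirac's theorem. Montgomery,
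M\"uyesser and Pehova~\cite{MMP} developed a method of colour absorption and applied
it to factors and trees, and Chakraborti, Im, Kim and Liu~\cite{CIKL} proved a
transversal bandwidth theorem. See~\cite{SWW} for a survey.

For a single host graph, a standard tool for such problems is the blow-up lemma of
Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}. Cheng and Staden~\cite{CS} proved
an analogue for graph collections, which has since also been applied to
$3$-graphs~\cite{CRWZ}. Their lemma requires $H$ to be \emph{$\mu$-separable} for a
small $\mu>0$: one can delete at most $\mu v(H)$ vertices so that every remaining
component has at most $\mu v(H)$ vertices. This excludes expanders, for example,
and they asked whether the assumption can be dropped~\cite[Section~6]{CS}.

\subsection{The statement of the main result}

The following is \cite[Theorem~1.8]{CS} with the separability hypothesis deleted.

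\begin{theo}[Transversal blow-up lemma]\label{th:main}
For all $\nu,d,\delta,\Delta>0$ and every integer $r\geq2$ there are
$\eps,\alpha>0$ and $m_0\in\mb{N}$ such that the following holds whenever
$m\geq m_0$.

Let $R$ be a graph on $[r]$. Let $V=V_1\cup\ldots\cup V_r$ and
$\Cols=\bigcup_{ij\in E(R)}\Cols_{ij}$ be partitions with
$m\leq|V_i|\leq m/\delta$ and $|\Cols_{ij}|\geq\delta m$. Let
$\bm{G}=(G_c:c\in\Cols)$ be a graph collection such that, for each $ij\in E(R)$,
the graphs $G_c$ with $c\in\Cols_{ij}$ are bipartite with parts $V_i,V_j$, and
\begin{enumerate}[label={\rm(G\arabic*)},leftmargin=*]
\item\label{G1} if $V_i'\subseteq V_i$, $V_j'\subseteq V_j$ and
$\Cols'\subseteq\Cols_{ij}$ satisfy $|V_i'|\geq\eps|V_i|$, $|V_j'|\geq\eps|V_j|$
and $|\Cols'|\geq\eps|\Cols_{ij}|$, then
$\sum_{c\in\Cols'}e_{G_c}(V_i',V_j')\geq d|\Cols'||V_i'||V_j'|$;
\item\label{G2} $\sum_{c\in\Cols_{ij}}d_{G_c}(v)\geq d|\Cols_{ij}|m$ for all
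$v\in V_i\cup V_j$, and $e(G_c)\geq dm^2$ for all $c\in\Cols_{ij}$.
\end{enumerate}
Let $H$ be a graph with $\Delta(H)\leq\Delta$ and vertex partition
$A_1\cup\ldots\cup A_r$ such that
\begin{enumerate}[label={\rm(H\arabic*)},leftmargin=*]
\item\label{H1} every edge of $H$ joins $A_i$ to $A_j$ for some $ij\in E(R)$;
\item\label{H2} $|A_i|=|V_i|$ for all $i\in[r]$, and
$e(H[A_i,A_j])=|\Cols_{ij}|$ for all $ij\in E(R)$.
\end{enumerate}
For each $i\in[r]$, let $U_i\subseteq A_i$ have size at most $\alpha m$, and for
each $x\in U_i$ let $T_x\subseteq V_i$ have size at least $\nu m$.
Then there is a transversal embedding of $H$ in $\bm{G}$ which maps each $A_i$
onto $V_i$ and each $x\in U_1\cup\ldots\cup U_r$ into $T_x$.
\end{theo}

\subsection{Relation to earlier work}

The only earlier proof we know, that of~\cite{CS}, begins by passing to a
superregular subcollection, using the weak hypergraph regularity lemma. It then
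divides $H$ into five parts. These are embedded with three separate embedding
lemmas, repeated applications of the classical blow-up lemma, and the colour
absorber of~\cite{MMP}. We use none of these results. Beyond elementary
probability, our only tool is Chernoff's inequality.

We do borrow several ideas. Random greedy embedding with candidate sets goes back
to~\cite{KSS}, and we analyse it by a union bound over all possible sets of unused
vertices, in the manner of Allen, B\"ottcher, H\`an, Kohayakawa and
Person~\cite{ABHKP}. Thick pairs, which lie in many of the graphs $G_c$, are used
in~\cite{CS}. Choosing absorbers at random is due to R\"odl, Ruci\'nski and
Szemer\'edi~\cite{RRS}. B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}
complete embeddings of bounded degree graphs by exchanging the centre of an
embedded star for an unused vertex. Lenz and Mubayi~\cite{LM} use absorbers which
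are linear hypergraphs, and count them by extending an argument of Kohayakawa,
Nagle, R\"odl and Schacht~\cite{KNRS}; the proof of our Lemma~\ref{lm:count}
follows that argument. What we add is a gadget of three stars which exchanges
vertices and colours alike, and the observation that it can rescue the greedy
embedding whenever this gets stuck.

\subsection{Notation and organisation}

\textbf{Notation.}
We work throughout in the setting of Theorem~\ref{th:main}. We may assume that
$\nu,d,\delta\leq1$ and that $\Delta$ is a positive integer. Choose constants, from
right to left, with
\[
0<1/m\ll\eps\ll\eta\ll\alpha\ll\nu,d,\delta,1/\Delta,1/r,
\]
where $a\ll b$ means that $a$ is sufficiently small in terms of $b$. Constants
implicit in $O(\cdot)$ depend only on $\nu,d,\delta,\Delta,r$.

Put $\Omega:=V\cup\Cols$. The sets $V_i$ and $\Cols_{ij}$ are called \emph{parts}.
There are at most $r^2$ parts, and by~\ref{H2} each has size between $\delta m$ and
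$\Delta m/\delta$. For $x\in A_i$ and $y\in A_j$, write $P(x):=V_i$ and, if
$xy\in E(H)$, write $P(xy):=\Cols_{ij}$. Let $U:=U_1\cup\ldots\cup U_r$, and set
$T_x:=P(x)$ for $x\notin U$. The \emph{list} of a pair $uv$ is
$L(uv):=\{c\in\Cols:uv\in E(G_c)\}$.

A \emph{labelling} of an induced subgraph $F$ of $H$ is a map $f$ which gives each
$a\in V(F)\cup E(F)$ a \emph{label} $f(a)\in P(a)$. It is \emph{valid} if
$f(xy)\in L(f(x)f(y))$ for all $xy\in E(F)$. It is a \emph{partial embedding} if it
is valid and injective, and $f(x)\in T_x$ for all $x\in V(F)$. Our aim is to find a
partial embedding with $F=H$.

We use Chernoff's inequality in the following form (see~\cite[Chapter~2]{JLR}): if
$X$ is a sum of independent indicator variables and $\mb{E}X\geq t$, then
$\mb{P}(X\leq t/2)\leq e^{-t/8}$.

\medskip\noindent
\textbf{Organisation.}
Section~\ref{sec:reg} records what we need from~\ref{G1} and~\ref{G2}. The absorber
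is built in Section~\ref{sec:switch}, and Theorem~\ref{th:main} is proved in
Section~\ref{sec:proof}. We end with some remarks in Section~\ref{sec:conclude}.

\section{Regularity and candidate sets}\label{sec:reg}

Let $ij\in E(R)$, and choose $(u,v,c)\in V_i\times V_j\times\Cols_{ij}$ uniformly at
random. After replacing $d$ by $d\delta^2$, which preserves~\ref{G1}, we have the
following.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} If $B$ is an event of the form
$\{(u,v,c)\in V_i'\times V_j'\times\Cols'\}$, then
$\mb{P}(c\in L(uv)\text{ and }B)\geq d\,\mb{P}(B)-\eps$.
\item\label{R2} Conditional on any value of any one of $u,v,c$, we have
$c\in L(uv)$ with probability at least $d$.
\end{enumerate}
Indeed, \ref{R1} follows from~\ref{G1} if $\mb{P}(B)\geq\eps$ and is trivial
otherwise, while~\ref{R2} follows from~\ref{G2}.

We shall keep track of the possible images of a vertex not only in $\Omega$, but
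also inside small subsets of $\Omega$.

\begin{defn}[Windows and candidate sets]
A \emph{window} is a set $W\subseteq\Omega$ with at least $\eta m$ elements in
every part. For $ij\in E(R)$, $u\in V_i$ and $v\in V_j$, the pair $uv$ is
\emph{$W$-thick} if $|L(uv)\cap W|\geq d|\Cols_{ij}\cap W|/2$.

Given a labelling $f$, let $y$ be an unlabelled vertex of $H$ with $k$ labelled
neighbours. Its \emph{candidate set} in $W$ is
\[
C_W(y):=\{v\in T_y\cap W: f(x)v\text{ is $W$-thick for all labelled }x\in N_H(y)\}.
\]
We call $y$ \emph{$W$-poor} if $|T_y\cap W|\geq\eta m$ and
$|C_W(y)|<(d/2)^k|T_y\cap W|$. For unlabelled $x$, a vertex $v\in P(x)$ is
\emph{$W$-bad for $x$} if setting $f(x):=v$ would make some unlabelled neighbour of
$x$ become $W$-poor when it was not before.
\end{defn}

These notions do not depend on the labels of edges. A vertex without labelled
neighbours is never $W$-poor. When $W=\Omega$ we omit it from the notation, and we
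call a labelling \emph{safe} if no vertex is poor. Under a safe labelling, every
unlabelled $y$ satisfies
\begin{equation}\label{eq:cand}
|C(y)|\geq(d/2)^\Delta\nu m\geq\kappa|P(y)|,
\quad\text{where}\quad\kappa:=\nu\delta(d/2)^\Delta.
\end{equation}

\begin{lemma}[Few bad vertices]\label{lm:bad}
For every labelling, every window $W$ and every unlabelled vertex $x$, at most
$\Delta\eps|P(x)|$ vertices are $W$-bad for $x$.
\end{lemma}

\begin{proof}
Fix an unlabelled neighbour $y$ of $x$ which is not $W$-poor, and let $X$ be the
set of $v\in P(x)$ which would make it $W$-poor. It suffices to show that
$|X|<\eps|P(x)|$, so we may assume $X\neq\emptyset$. Then
$|T_y\cap W|\geq\eta m$, and so $Y:=C_W(y)$ has size at least
$(d/2)^\Delta\eta m\geq\eps|P(y)|$. Also $\Cols':=P(xy)\cap W$ has size at least
$\eta m\geq\eps|P(xy)|$. Each $v\in X$ forms a $W$-thick pair with fewer than
$d|Y|/2$ vertices of $Y$. Hence
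\[
\sum_{c\in\Cols'}e_{G_c}(X,Y)
<|X|\Big(\frac{d|Y|}{2}\cdot|\Cols'|+|Y|\cdot\frac{d|\Cols'|}{2}\Big)
=d|\Cols'||X||Y|,
\]
and~\ref{G1} gives $|X|<\eps|P(x)|$.
\end{proof}

\section{Switching lemmas}\label{sec:switch}

Our gadget is a piece of $H$ with two valid labellings, whose sets of labels differ
in a single element. We pass from one to the other by rotating the centres of three
stars in one direction and their colours in the opposite direction.

\begin{defn}[Sites and switchers]
Let $x_0,x_1,x_2$ be vertices of the same class $A_i$, at pairwise distance at
least $3$ in $H$, such that for each $j$ they have equally many neighbours in
$A_j$. The subgraph $F$ induced by these \emph{centres} and their neighbours is a
\emph{site}. We enumerate $N_H(x_s)$ as $y_{s,1},\ldots,y_{s,k}$ so that
$P(y_{s,h})$ does not depend on $s$, and we read $s$ modulo $3$. Each site has a
designated \emph{pivot} $a$, which is either $x_0$ or an edge at $x_0$. We say that
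the site \emph{serves} the part $P(a)$.

Given a labelling $f$ of $F$ and $z\in P(a)$, obtain a labelling $f^z$ as follows.
First change the label of $a$ to $z$. Then, simultaneously for all $s$ and $h$,
\[
\text{give $x_s$ the label of $x_{s+1}$,\quad and give $x_sy_{s,h}$ the label of
$x_{s-1}y_{s-1,h}$.}
\]
For $S\subseteq P(a)$, we call $f$ a \emph{$(z,S)$-switcher} if $f$ and $f^z$ are
both valid and $f(a)\in S$.
\end{defn}

Thus replacing $f$ by $f^z$ takes in $z$ and releases an element of $S$. Note that
$v(F)\leq3(\Delta+1)$ and $e(F)\leq3\Delta^2$. Put $p:=\kappa d^{6\Delta^2}/2$.

\begin{lemma}[Counting switchers]\label{lm:count}
Let $F$ be a site serving a part $P$, let $z\in P$, and let $S\subseteq P$ with
$|S|\geq\kappa|P|$. A uniformly random labelling $f$ of $F$ is a safe
$(z,S)$-switcher with probability at least $p$.
\end{lemma}

\begin{proof}
The labels are independent uniform random variables. Write $u_s:=f(x_s)$,
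$w_{s,h}:=f(y_{s,h})$ and $c_{s,h}:=f(x_sy_{s,h})$. The labellings $f$ and $f^z$ are
both valid exactly when the following \emph{constraints} hold, of which there are
at most $6\Delta^2$:
\begin{enumerate}[(i)]
\item $c_{s,h}\in L(u_sw_{s,h})$ for all $s,h$;
\item $c_{s-1,h}\in L(u_{s+1}w_{s,h})$ for all $s,h$, where the variable $f(a)$ is
replaced by the constant $z$ wherever it occurs;
\item $f(yy')\in L(f(y)f(y'))$ for all edges $yy'$ of $F$ which contain no centre.
\end{enumerate}
\emph{Any two constraints share at most one variable.} For one of type~(i) and one
of type~(ii), this is because the first subscripts of the variables are all equal
in~(i) and all different in~(ii). Any other two constraints concern distinct edges
of the simple graph $F$ under the same labelling, $f$ or $f^z$.

Let $A$ be a constraint not involving $z$. Let $B$ be the intersection of the event
$\{f(a)\in S\}$ with any set of constraints other than $A$. Once we condition on
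all variables except the three in $A$, the event $B$ restricts each of these three
separately. So~\ref{R1} applies, and averaging gives
\[
\mb{P}(A\cap B)\geq d\,\mb{P}(B)-\eps.
\]
Use this inequality to remove, one at a time, all constraints not involving $z$.
The remaining constraints concern disjoint pairs of variables, none of which is
$f(a)$. They are therefore independent of each other and of $\{f(a)\in S\}$, and
each has probability at least $d$ by~\ref{R2}. Hence $f$ is a $(z,S)$-switcher with
probability at least $\kappa d^{6\Delta^2}-6\Delta^2\eps=2p-O(\eps)$.

Finally, reveal the labels of the vertices of $F$ one at a time. By
Lemma~\ref{lm:bad}, each is bad with conditional probability at most $\Delta\eps$.
If none is bad then $f$ is safe. So $f$ is unsafe with probability $O(\eps)$, and
the lemma follows.
\end{proof}

We next list the sets from which we may need to release an element. Let $\mc{S}$
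consist of those sets which make up at least a $\kappa$-fraction of a part and are
either a list $L(uv)$, or equal to $C(y)$ for some vertex $y$ and some labelling.
Since $C(y)$ is determined by $y$ and at most $\Delta$ vertices of $V$, we have
$|\mc{S}|=O(m^{\Delta+1})$. Note that $\mc{S}$ contains the list of every thick
pair, as $\kappa\leq d/2$.

\begin{lemma}[Absorbing lemma]\label{lm:abs}
There is an induced subgraph $H_0$ of $H-U$, which is a disjoint union of
$O(\alpha m)$ sites, and a safe partial embedding $f$ of $H_0$ with the following
property. For every $S\in\mc{S}$ and every $z$ in the part containing $S$, the
restriction of $f$ is a $(z,S)$-switcher on at least $\alpha^2m$ of these sites.
\end{lemma}

\begin{proof}
We first choose $\lceil\alpha m\rceil$ sites serving each part, so that all centres
are at distance at least $5$ from each other and at least $2$ from $U$. For the
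part $V_i$ the centres may be any vertices of $A_i$. For the part $\Cols_{ij}$ they
may be any vertices of $A_i$ with a neighbour in $A_j$. In both cases~\ref{H2}
gives at least $\delta m/\Delta$ vertices. Among them, at least
$\delta m/(\Delta(\Delta+1)^r)$ agree in their number of neighbours in every class.
The distance conditions never exclude more than $O(\alpha m)$ of these, so we can
choose the centres greedily. The resulting sites are disjoint and avoid $U$. No
edge joins two of them, and no vertex of $H$ has neighbours in two of them.

Label these sites independently and uniformly at random. There are $O(m^{\Delta+2})$
pairs $(z,S)$ to consider. By Lemma~\ref{lm:count}, Chernoff's inequality and a
union bound, with probability greater than $1/2$ each such pair has at least
$p\alpha m/2$ safe $(z,S)$-switchers. There are $O(\alpha m)$ labels in all, and any
two coincide with probability at most $1/(\delta m)$. So by Markov's inequality,
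with probability at least $1/2$ only $O(\alpha^2m)$ pairs of labels coincide. Fix
an outcome with both properties.

Discard every site whose labelling is invalid, is unsafe, or is involved in a
coincidence, and let $H_0$ be the union of the others. Its labelling is a partial
embedding. It is safe because no vertex has neighbours in two sites. Each pair
$(z,S)$ retains at least $p\alpha m/2-O(\alpha^2m)\geq\alpha^2m$ switchers.
\end{proof}

\section{Proof of the transversal blow-up lemma}\label{sec:proof}

\subsection{Sketch of the proof}

Starting from $H_0$, we embed the remaining vertices one at a time. Each is sent to
a random unused vertex at which its edges to earlier vertices can be given unused
colours. If there are too few such choices, we say that the vertex is stuck, and we
use switchers to release a suitable vertex and suitable colours. This always works
while the switchers last, so we only need to show that few vertices are stuck.

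For this, let $W$ be the window formed by the last few elements of each part to be
used. Until we begin to use $W$, a vertex with many candidates in $W$ is not stuck.
We do not know $W$ in advance. However, $W$-bad choices are so unlikely that we can
afford a union bound over all windows.

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $H_0$ and $f$ from Lemma~\ref{lm:abs}. Call a vertex outside $H_0$ \emph{early}
if it lies in $U$ or has a neighbour in $H_0$. There are $O(\alpha m)$ early
vertices. Order $V(H)\setminus V(H_0)$ so that they come first.

We extend $f$ along this order, keeping it a safe partial embedding. An element of
$\Omega$ is \emph{used} if it is currently a label. By~\ref{H2}, the part $P(a)$
contains an unused element as long as the vertex or edge $a$ is unlabelled.

Suppose that $z$ is unused and that $f$ is a $(z,S)$-switcher on a site of $H_0$.
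To \emph{spend} this site is to replace $f$ by $f^z$ on it. This makes $z$ used and
releases the old label of the pivot, which lies in $S$. Only the labels of centres
and of edges at centres change. As the centres are not in $U$ and have no
neighbours outside the site, we still have a partial embedding, and no candidate
set is affected. Each site will be spent at most once.

\medskip\noindent
\textbf{The embedding process.}
Let $x$ be the next vertex. Call $v\in T_x$ \emph{free} if it is unused, it is not
bad for $x$, and $L(f(y)v)$ contains at least $\Delta$ unused colours for every
labelled neighbour $y$ of $x$. \emph{Step $x$} is as follows; choices not said to
be random are made by some fixed rule.
\begin{enumerate}[(A)]
\item If at least $\eta^2m$ vertices are free, choose $f(x)$ uniformly at random
among them. Greedily give the edges from $x$ to its labelled neighbours distinct
unused colours from their lists.
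\item Otherwise $x$ is \emph{stuck}. Take an unused $z\in P(x)$. Choose uniformly at
random an unspent $(z,C(x))$-switcher whose pivot label $v$ is not bad for $x$.
Spend it, and set $f(x):=v$. Then, for each labelled neighbour $y$ of $x$ in turn,
take an unused colour $z'\in P(xy)$, spend an unspent $(z',L(f(y)v))$-switcher, and
give the released colour to $xy$.
\end{enumerate}
We abort the process after any step at which the number of stuck vertices reaches
$\sqrt{\eta}\,m$.

Let us check that~(B) can be carried out. We have $C(x)\in\mc{S}$
by~\eqref{eq:cand}. Since $v\in C(x)$, each pair $f(y)v$ is thick, so
$L(f(y)v)\in\mc{S}$ too. At most $(\Delta+1)\lceil\sqrt{\eta}\,m\rceil\leq\alpha^2m/2$
sites are ever spent, so by Lemma~\ref{lm:abs} at least $\alpha^2m/2$ switchers of
each required kind are unspent. Their pivot labels are distinct. By
Lemma~\ref{lm:bad}, there are thus at least $\alpha^2m/2-O(\eps m)\geq\eta^2m$
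choices for $v$.

In both cases $f$ remains a safe partial embedding, and the following hold.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1} Given the earlier steps, the label chosen for $x$ is uniformly
distributed on a set of at least $\eta^2m$ vertices.
\item\label{P2} Every element used before step $x$ is still used after it. The step
uses a new element of $P(x)$, and a new element of $P(xy)$ for each labelled
neighbour $y$ of $x$.
\end{enumerate}
It remains to find a run of the process which is not aborted.

\medskip\noindent
\textbf{Choosing a run.}
Call $x$ \emph{$W$-unlucky} if step $x$ takes place and chooses a label which is
$W$-bad for $x$. Fix a window $W$. By~\ref{P1} and Lemma~\ref{lm:bad}, whatever
happened in earlier steps, $x$ is $W$-unlucky with probability at most
$q:=\Delta\eps/(\delta\eta^2)$. So any given $\lceil\eta m\rceil$ vertices are all
$W$-unlucky with probability at most $q^{\eta m}$. There are at most $2^{|\Omega|}$
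windows and $2^{|V|}$ sets of vertices of $H$, and since $\eps\ll\eta$,
\[
2^{|\Omega|}\cdot2^{|V|}\cdot q^{\eta m}=2^{O(m)}q^{\eta m}<1.
\]
We may therefore fix a run in which, \emph{for every window $W$}, fewer than
$\eta m$ vertices are $W$-unlucky.

\medskip\noindent
\textbf{Few vertices are stuck.}
First, no early vertex $x$ is stuck. Indeed, at step $x$ only $O(\alpha m)$ elements
are used, while a thick pair has at least $d\delta m/2$ colours in its list. So
every vertex of $C(x)$ which is neither used nor bad is free.
By~\eqref{eq:cand} and Lemma~\ref{lm:bad}, there are at least
$\kappa m-O(\alpha m)\geq\eta^2m$ such vertices.

Now order the elements of each part by the time at which they become used in our
run, breaking ties arbitrarily and putting those never used at the end. Let $W$
consist of the last $\lceil\eta m\rceil$ elements of each part. Call $x$ \emph{late}
if some element of $W$ becomes used at step $x$. At most
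$|W|\leq r^2\lceil\eta m\rceil$ vertices are late, and at most $\Delta\eta m$
vertices have a $W$-unlucky neighbour.

Consider the start of step $x$, where $x$ is neither early nor late and has no
$W$-unlucky neighbour. We claim that $x$ is not stuck. As $x$ is not early, we have
$T_x=P(x)$, and $x$ was not $W$-poor when the process began. As it has no
$W$-unlucky neighbour, it is still not $W$-poor, so
\[
|C_W(x)|\geq(d/2)^\Delta\eta m.
\]
As $x$ is not late, \ref{P2} shows that this step uses a new element outside $W$
from $P(x)$, and from $P(xy)$ for each labelled neighbour $y$. By the choice of $W$,
all elements of $W$ in these parts are therefore unused at the start of the step.
It follows that each $v\in C_W(x)$ is unused, and that each of its lists $L(f(y)v)$
contains at least $d\eta m/2\geq\Delta$ unused colours. So every vertex of $C_W(x)$
which is not bad is free. By Lemma~\ref{lm:bad}, there are at least
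$(d/2)^\Delta\eta m-O(\eps m)\geq\eta^2m$ free vertices, which proves the claim.

Altogether, at most $r^2\lceil\eta m\rceil+\Delta\eta m<\sqrt{\eta}\,m$ vertices are
stuck. Thus the run is not aborted, and it ends with the required embedding of $H$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\textbf{The classical blow-up lemma.}
Theorem~\ref{th:main} contains the blow-up lemma of~\cite{KSS}, including target
sets. Suppose that $G$ is a single graph in which $G[V_i,V_j]$ is superregular for
each $ij\in E(R)$, and that $H$ has bounded degree and satisfies~\ref{H1}, with
$|A_i|=|V_i|$. Add edges to $H$ so that each $H[A_i,A_j]$ with $ij\in E(R)$ contains
a matching of size $m$. This can be done while increasing the maximum degree by
less than $r$. Now take $e(H[A_i,A_j])$ colours for each $ij\in E(R)$, all with
$G_c=G[V_i,V_j]$, and apply the theorem. So the argument above also gives a short
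proof of the classical lemma.

\medskip\noindent
\textbf{Hypergraph embedding.}
Regarding each colour as a vertex turns $\bm{G}$ into a $3$-graph, and a transversal
copy of $H$ into a copy of its $1$-expansion, in which every edge of $H$ is enlarged
by a new vertex of its own. Hence separability can also be removed from the weak
$3$-graph blow-up lemma~\cite[Theorem~6.1]{CS}. Our rotation relies on each of these
new vertices lying in just one hyperedge. It would be interesting to find a
replacement which works for all linear $3$-graphs of bounded degree.

\end{document}
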